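\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\mathbf{opt}}
\newcommand{\radius}{\mathbf{radius}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\let\phi\varphi

\title{The Round Complexity of Crash-Tolerant Consensus\\ in Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of rounds needed for synchronous consensus in a graph $G$ with up to
$t$ crashes is known for \emph{oblivious} algorithms, where it equals the
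parameter $\radius(G,t)$. We determine it for \emph{all} deterministic
algorithms. First, we show that the radius can be beaten, and that the largest
possible speed-up factor tends to $3$. Second, we characterize the optimal number
of rounds by a game on crash schedules. This gives a round-optimal algorithm for
every graph, with $n^{O(t)}$ local computation, and a closed formula for one
crash. Finally, we prove that computing the optimal number of rounds is
$\PSPACE$-complete, and so is deciding whether it equals the radius.
\end{abstract}

\section{Introduction}

Synchronous consensus with crash failures is a basic benchmark of fault-tolerant
computing. In a \emph{complete} network its cost has been known for forty years:
$t+1$ rounds are necessary and sufficient to tolerate $t$
crashes~\cite{DS83,Lynch96}. Actual networks are seldom complete. A crashed node
then does more than withhold information, since it also lengthens the routes
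between the other nodes. This has led to the study of agreement in
\emph{arbitrary} communication graphs, see \textit{e.g.}~\cite{CFPRRT23,CKOO23,FNP25,FNPSR25}.

An algorithm is \emph{oblivious} if the nodes flood their (identifier, input)
pairs and each decision depends only on the set of pairs received. Casta\~neda,
Fraigniaud, Paz, Rajsbaum, Roy and Travers~\cite{CFPRRT23} defined the
\emph{$t$-resilient radius} of a graph, gave an oblivious algorithm that runs in
$\radius(G,t)$ rounds, and showed that it is optimal among oblivious algorithms
on vertex-transitive graphs. Fraigniaud, Nguyen and Paz~\cite{FNP25} extended
this lower bound to all graphs. In complete graphs obliviousness costs nothing,
because $\radius(K_n,t)=t+1$.

These results leave open whether an unrestricted algorithm can ever be faster
than the radius, and what the true round complexity is. Unrestricted algorithms
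are considered in~\cite{FNPSR25}, which gives the upper bound
$t+\max_{|S|\le t}\mathrm{diam}(G-S)$, states a lower bound, and asks when the
latter is tight (see Remark~\ref{rem:preprint}).

Here, we answer both questions. As in~\cite{CFPRRT23}, algorithms are
deterministic, the graph is known to the nodes, and $t$ is smaller than its
connectivity. We write $\opt(G,t)$ for the least number of rounds in which
consensus can be solved.

\paragraph{Main contributions.}
First, we prove that
\[
  \radius(G,t)\;\le\;2\,\opt(G,t)+t-2\;\le\;3\,\opt(G,t)-3,
\]
and that for every $t\ge2$ some graph attains both equalities
(Thm.~\ref{thm:gap}). Second, we characterize $\opt(G,t)$ for every graph by a
game that records only which nodes crash and when, and not which of their last
messages arrive (Thm.~\ref{thm:char}). Third, we show that computing
$\opt(G,t)$ is $\PSPACE$-complete, and remains hard with an additive error
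$n^{1-\varepsilon}$. Deciding whether oblivious algorithms are optimal on a
given graph is also $\PSPACE$-complete (Thm.~\ref{thm:pspace}). Finally, we
derive from the characterization a round-optimal algorithm that runs in
polynomial time for each fixed $t$, and a closed formula for $t=1$
(Thms.~\ref{thm:xp} and~\ref{thm:one}).

\paragraph{Example.}
Consider the graph of Fig.~\ref{fig:fan} with $t=1$. Every input may need three
rounds to spread. If $v_2$ crashes in round $1$ and reaches only $v_1$, its input
arrives at $v_4$ in round $3$. If $z$ is silent from the start, the input of any
path node other than $v_2$ needs at least three rounds. If $z$ reaches only
$v_0$, its input needs five. Hence no oblivious algorithm decides in two rounds.

Two rounds are nevertheless enough. Node $v_2$ floods its input. In round $2$,
node $z$ announces that input if it received it in round $1$, and its own input
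otherwise. Each node decides the announced value if it has one, and the input of
$v_2$ if not. If $z$ is correct, everybody follows $z$. If $z$ is faulty, then
$v_2$ is correct, so its input reaches everybody along the path, and $z$ cannot
announce anything else. This algorithm uses the time at which a value arrived,
which an oblivious algorithm cannot do.

\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1pt,minimum size=7mm}]
  \node (z) at (3,1.3) {$z$};
  \foreach \i in {0,...,4} {\node (v\i) at (1.5*\i,0) {$v_\i$}; \draw (z)--(v\i);}
  \draw (v0)--(v1)--(v2)--(v3)--(v4);
\end{tikzpicture}
\caption{A graph with $\radius(G,1)=3$ and $\opt(G,1)=2$.}
\label{fig:fan}
\end{figure}

\paragraph{Structure of the paper.}
Sec.~\ref{sec:prelim} fixes the model. Sec.~\ref{sec:gap} compares $\opt$ with
the radius. Sec.~\ref{sec:char} gives the characterization, and
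Sec.~\ref{sec:hard} the hardness result. Sec.~\ref{sec:appl} draws algorithmic
consequences. Two proofs are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is an undirected graph with $n$ nodes and node
connectivity $\kappa(G)$, and $1\le t<\kappa(G)$. In particular $n\ge t+2$ and
all degrees are at least $2$. We write $N(v)$ for the neighbours of $v$, and
$\ecc_{G-S}(v)$ for the eccentricity of $v$ in $G-S$.

In each round $i\ge1$ every node sends a message to each neighbour. \emph{Time}
$i$ is the end of round $i$. At most $t$ nodes are \emph{faulty}, and the others
are \emph{correct}. A faulty node crashes in some round: it loses a non-empty set
of its messages of that round, and all its later messages. An algorithm
\emph{solves consensus in $r$ rounds} if, in every run, all correct nodes decide
the same value by time $r$, and this value is the input of some node. There are
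at least two possible inputs.

\paragraph{Radius.}
An item is \emph{flooded} if every node that holds it sends it in all later
rounds. For a node $v$, consider the runs in which the flooded input of $v$
reaches some correct node, and hence all of them. Take the largest time needed to
reach all correct nodes in such a run. The minimum of this quantity over $v$ is
$\radius(G,t)$. It is exactly the round complexity of oblivious
algorithms~\cite{CFPRRT23,FNP25}.

A node that loses a message loses all later ones. So a node that first receives
a flooded item at time $j+1$ gets it from a node that first held it at time $j$.
In particular $\radius(G,t)\le n-1$. The complete graph can simulate $G$, so the
classical lower bound~\cite{DS83,Lynch96} applies, and
\begin{equation}\label{eq:basic}
  t+1\;\le\;\opt(G,t)\;\le\;\radius(G,t)\;\le\;n-1.
\end{equation}

\paragraph{Patterns \& Hidden Points.}
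Fix a \emph{horizon} $r$. The message from $u$ to $w$ in round $i\le r$ is denoted
$(u,w,i)$. A \emph{pattern} is a pair $\phi=(S,L)$, where $S$ is a set of at most
$t$ faulty nodes and $L$ is a set of lost messages with senders in $S$, such that
a node with a lost message in round $i$ loses all its messages in rounds
$i+1,\dots,r$. A node of $S$ without lost messages crashes after round $r$. We
write $\phi_S$ for the pattern in which the nodes of $S$ lose all their messages.

A \emph{point} is a pair $(v,i)$ with $v\in V$ and $0\le i\le r$. A pattern
defines a digraph on points. It has all arcs $(v,i-1)\to(v,i)$, and an arc
$(u,i-1)\to(w,i)$ for each message $(u,w,i)\notin L$. The \emph{past} of a node
$x$ is the set of points with a path to $(x,r)$. A point is \emph{hidden} if it
lies outside the past of some correct node. We use two facts constantly.
\begin{itemize}
\item Whether $(w,i)$ is hidden depends only on $S$ and on the rounds after $i$.
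\item If $S$ is fixed and more messages are lost, hidden points stay hidden.
\end{itemize}

\paragraph{Moves \& Classes.}
A \emph{move} of a node $u$ turns one pattern into another in one of two ways.
\begin{enumerate}
\item[(M1)] If $u$ loses no message, add it to $S$ or remove it from $S$.
\item[(M2)] If $u\in S$ and $(w,i)$ is hidden, \emph{toggle} $(u,w,i)$, that is,
add it to $L$ or remove it from $L$.
\end{enumerate}
Moves are reversible. A \emph{walk} is a finite sequence of patterns in which
consecutive ones are equal or related by a move. Two patterns are in the same
\emph{class} if a walk joins them. The \emph{main class} is that of
$\phi_\emptyset$. A node $v$ is a \emph{broadcaster} of a class if $(v,0)$ is
hidden in none of its patterns.

\begin{lemma}\label{lem:classes}
$\opt(G,t)\le r$ if, and only if, every class at horizon $r$ has a broadcaster.
\end{lemma}

Criteria of this kind are known for message adversaries~\cite{CGP15,NSW19} and
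for oblivious algorithms~\cite{FNP25}, and changing one message at a time is the
classical chain argument~\cite{DS83,Lynch96}. A proof for our setting is in
Appendix~\ref{app:classes}.

\section{Existence of Algorithms that Beat the Radius}\label{sec:gap}

The example of Fig.~\ref{fig:fan} saves one round. We now determine how much can
be saved.

\begin{theorem}\label{thm:gap}
For all $G$ and $t$, $\radius(G,t)\le2\,\opt(G,t)+t-2\le3\,\opt(G,t)-3$. For all
$q\ge t\ge2$ there is a graph with $\opt(G,t)=q+1$ and $\radius(G,t)=2q+t$.
\end{theorem}

The result follows from~\eqref{eq:basic} and Lems.~\ref{lem:upper}
and~\ref{lem:tight} below. For $q=t$ both inequalities are equalities. We start
with a condition under which a whole set of nodes can be silenced.

\begin{lemma}\label{lem:silence}
Let $|S|\le t$. If $\ecc_{G-S}(w)\ge r$ for every $w\notin S$ that has a neighbour
in $S$, then $\phi_S$ is in the main class at horizon $r$.
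\end{lemma}
\begin{proof}
Make the nodes of $S$ faulty by (M1), and then lose their messages in decreasing
order of rounds. When we treat $(u,w,i)$, the nodes of $S$ send nothing after
round $i$. If $w\in S$, then $(w,i)$ reaches no correct node. If $w\notin S$,
then $(w,i)$ is hidden because $i+\ecc_{G-S}(w)>r$.
\end{proof}

\begin{lemma}\label{lem:upper}
$\radius(G,t)\le2\,\opt(G,t)+t-2$.
\end{lemma}
\begin{proof}
Let $r=\opt(G,t)\ge2$, and let $v$ be a broadcaster of the main class. Consider a
run with faulty set $S$ in which the input of $v$ reaches a correct node.

If all eccentricities in $G-S$ are at least $r$, then $\phi_S$ is in the main
class by Lem.~\ref{lem:silence}. Hence $v\notin S$ and $\ecc_{G-S}(v)\le r$, and
flooding takes at most $r\le2r+t-2$ rounds.

Otherwise $G-S$ has diameter at most $2r-2$. The input of $v$ gets to the first
correct node through distinct faulty nodes in consecutive rounds, so by time $t$.
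It reaches the other correct nodes within $2r-2$ further rounds.
\end{proof}

For the matching construction we use rotating coordinators~\cite{DLS88}. We order
them so that the late ones are those that can reach the whole graph at once.

\begin{lemma}\label{lem:tight}
For all $q\ge t\ge2$ there is a graph with $\opt(G,t)\le q+1$ and
$\radius(G,t)\ge2q+t$.
\end{lemma}
\begin{proof}
Take layers $X_0,\dots,X_{2q}$ of two nodes each, and join any two nodes that lie
in the same or in consecutive layers. Add a set $K$ of $t-1$ nodes adjacent to
all other nodes. After $t$ deletions, either a node of $K$ remains or every layer
keeps a node. So $\kappa(G)>t$, and a surviving node of $X_q$ has eccentricity at
most $q$.

\emph{Algorithm.} Write $X_q=\{c_0,c_1\}$ and $K=\{c_2,\dots,c_t\}$. These nodes
form a clique. At time $j$, node $c_j$ starts to flood a pair $(j,y_j)$. The value
$y_j$ is taken from the pair of largest index that $c_j$ has received, and is its
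own input if it has received none. At time $q+1$ every node decides the value in
the pair of largest index that it holds.

Let $j$ be least such that $c_j$ is correct. Every later coordinator that is
still alive receives $(j,y_j)$ by time $j+1$. By induction, all pairs of larger
index carry $y_j$. If $j\le1$, then $(j,y_j)$ reaches all correct nodes by time
$1+q$. If $j\ge2$, it does so by time $j+1\le t+1\le q+1$. So all correct nodes
decide $y_j$, which is an input.

\emph{Radius.} For each node $v$ there is a simple path $v=u_0,\dots,u_t$ with
$K\subseteq\{u_0,\dots,u_{t-1}\}$ and $u_t\in X_0$. If $v\in K$, go through $K$
and then through both nodes of $X_0$. If $v\notin K$, go through $K$ and end at a
node of $X_0$ other than $v$. For $j<t$, let $u_j$ crash in round $j+1$ and reach
only $u_{j+1}$ in that round. At time $t$ the only correct node that holds the
input of $v$ is $u_t$, and $2q$ more rounds are needed to reach $X_{2q}$.
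\end{proof}

\begin{remark}\label{rem:preprint}
For consensus, the preprint~\cite[Eq.~(1) and Thm.~4.10]{FNPSR25} states the lower
bound $t+\min_{|D|=t+1}\max_{v\in D}\ecc_{G-(D\setminus\{v\})}(v)$. In
Fig.~\ref{fig:fan}, every such $D$ contains a path node, and each path node has at
least two non-neighbours. The expression is thus at least $3$, whereas two rounds
suffice. So that bound does not hold as stated. We make no use of it.
\end{remark}

\section{Schedule-based Characterization of the Round Complexity}\label{sec:char}

Lem.~\ref{lem:classes} ranges over exponentially many patterns even for $t=1$,
since a crashing node may reach any subset of its neighbours. We now eliminate
these subsets.

Fix the horizon $r$. A \emph{schedule} is a partial map $f$ from $V$ to
$\{1,\dots,r+1\}$ whose domain has at most $t$ nodes. We identify it with the
pattern in which $S=\mathrm{dom}\,f$ and each $u\in S$ loses exactly its messages
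of rounds $i\ge f(u)$. We write $f[s\mapsto i]$ for $f$ with the value at $s$ set
to $i$.

The game below advances a crash by one round when every neighbour of the crashing
node can be hidden. Different neighbours may be hidden in different schedules.
These schedules must be reached by playing the same game with that node
\emph{pinned}.

\begin{definition}\label{def:game}
For $P\subseteq V$ with $|P|\le t$ we define, by induction on $t-|P|$, an
equivalence $\approx_P$ on the schedules whose domain contains $P$. A point is
\emph{$P$-concealable at $f$} if it is hidden in some $g\approx_P f$. The relation
$\approx_P$ is the least equivalence such that:
\begin{enumerate}
\item[(G1)] $f\approx_P f[s\mapsto r+1]$ if $s\notin\mathrm{dom}\,f$ and
$|\mathrm{dom}\,f|<t$;
\item[(G2)] $f\approx_P f[s\mapsto i]$ if $s\notin P$, $f(s)=i+1\ge2$, and $(w,i)$
is $(P\cup\{s\})$-concealable at $f$ for every $w\in N(s)$.
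\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:char}
$\opt(G,t)\le r$ if, and only if, for every schedule $f$ at horizon $r$ there is a
node $v$ such that $(v,0)$ is not $\emptyset$-concealable at $f$.
\end{theorem}

We first show that the game can be simulated by moves.

\begin{lemma}\label{lem:sound}
\begin{enumerate}
\item[(a)] If $f\approx_P g$, there is a walk from $f$ to $g$ in which no node of
$P$ moves.
\item[(b)] Let $\phi$ be obtained from $f$ by letting each $u\in P$ lose any set
of its messages of round $f(u)-1$. Let $s\in P$, $f(s)=i+1\ge2$ and $w\in N(s)$.
If $(w,i)$ is $P$-concealable at $f$, there is a walk from $\phi$ whose net effect
is to toggle $(s,w,i)$, and in which this is the only move of a node of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $t-|P|$. For (a), rule (G1) is a move. Rule (G2) is simulated
by applying (b), with $P\cup\{s\}$, to each $w\in N(s)$ in turn. For (b), take by
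(a) a walk from $f$ to a schedule in which $(w,i)$ is hidden. Its moves stay legal
when the nodes of $P$ lose additional messages. Follow it from $\phi$, toggle
$(s,w,i)$, and follow it backwards.
\end{proof}

For the converse we must deal with walks in which several crashes are changed
concurrently. A node is \emph{partial} in a pattern if, in some round $i$, it
loses some but not all of its messages. This \emph{partial round} is unique.
Schedules are exactly the patterns without partial nodes. Let $\fl\phi$ be the
schedule obtained from $\phi$ by delivering all messages of partial rounds, with
$S$ unchanged.

A point is \emph{firmly hidden} in $\phi$ if it is hidden in $\fl\phi$. For a
point $(w,i)$, this again depends only on $S$ and on the rounds after $i$. A walk
is \emph{firm} if $(w,i)$ is firmly hidden whenever a message $(u,w,i)$ is
toggled.

\begin{lemma}\label{lem:firm}
Any two patterns of a class are joined by a firm walk. A point that is hidden in
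some pattern of a class is firmly hidden in some pattern of that class.
\end{lemma}
\begin{proof}
Suppose that in $\phi$ the point $(w,i)$ lies outside the past $C$ of a correct
node $x$. Consider the nodes $u$ that have a partial round $j>i$ with
$(u,j-1)\notin C$. The messages that such a node delivers in round $j$ all go to
points outside $C$. Lose these messages one by one, in decreasing order of $j$.
The past of $x$ stays equal to $C$.

Let $j\ge i$, and suppose that all rounds after $j$ have been treated. Then every
arc that $\fl{\cdot}$ restores in those rounds starts in $C$. So the points at
time $j$ outside $C$ are firmly hidden. This shows that the walk just described
is firm, and that $(w,i)$ is firmly hidden at its end. The second claim follows.

This walk only reads and changes the rounds after $i$. So any toggle of a message
$(u,w,i)$ can be replaced by this walk, the toggle, and the reverse of this walk.
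The first claim follows.
\end{proof}

\paragraph{Phases.}
A \emph{phase} of a node $u$ in a walk is a maximal interval of indices at which
$u$ is partial. The partial round $i$ of $u$ is constant during a phase. Just
before the phase, $u$ has an \emph{entry value} in $\{i,i+1\}$, as in a schedule,
and just after it, an \emph{exit value} in $\{i,i+1\}$. The entry value is
undefined if the phase starts the walk, and the exit value if it ends the walk.
Since degrees are at least $2$, a node changes its value only by going through a
phase.

To \emph{freeze} a phase is to give $u$ one fixed value in $\{i,i+1\}$ throughout
it. This can only add lost messages to each $\fl{\phi_j}$, so firmly hidden points
stay firmly hidden. Hence freezing turns a firm walk into a firm walk, provided
the chosen value equals the entry and exit values whenever these are defined.

\begin{lemma}\label{lem:complete}
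Let $\phi_0,\dots,\phi_k$ be a firm walk between two schedules, in which the nodes
of $P$ are faulty and do not move. Then every point that is firmly hidden in some
$\phi_j$ is $P$-concealable at $\phi_k$.
\end{lemma}
\begin{proof}
We use induction on $t-|P|$. Let $f_j$ be the schedule obtained from $\phi_j$ by
giving each partial node the entry value of its current phase. Then $f_k=\phi_k$,
and a point that is firmly hidden in $\phi_j$ is hidden in $f_j$. So it suffices
to show that $f_j\approx_P f_{j+1}$ for all $j$.

If $f_j\ne f_{j+1}$, there are two cases. Either the step is a move (M1), and
(G1) applies. Or a phase $[a,j]$ of some $s\notin P$ ends, and its entry and exit
values differ. Let $i$ be its partial round. Then each message $(s,w,i)$ is
toggled at a step that enters, stays in, or leaves the phase. So for each
$w\in N(s)$, the point $(w,i)$ is firmly hidden in one of $\phi_a,\dots,\phi_j$.

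Restrict the walk to $[a,j]$, and modify it as follows, using the entry and exit
values of the original walk:
\begin{itemize}
\item freeze $s$ at $i+1$;
\item freeze every other phase that contains $j$ at its entry value;
\item freeze every remaining phase that contains $a$ at its exit value.
\end{itemize}
We obtain a firm walk between two schedules. It ends at $f=f_j[s\mapsto i+1]$, and
the nodes of $P\cup\{s\}$ are faulty and do not move in it. By induction, every
$(w,i)$ with $w\in N(s)$ is $(P\cup\{s\})$-concealable at $f$. Since
$\{f_j,f_{j+1}\}=\{f,f[s\mapsto i]\}$, rule (G2) applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:char}]
\fbox{$\Rightarrow$} By Lem.~\ref{lem:classes}, the class of $f$ has a broadcaster
$v$. By Lem.~\ref{lem:sound}(a), every $g\approx_\emptyset f$ lies in this class,
so $(v,0)$ is not hidden in $g$.

\fbox{$\Leftarrow$} Suppose $\opt(G,t)>r$, so that some class has no broadcaster.
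By Lem.~\ref{lem:firm}, there is one firm walk along which every point $(v,0)$ is
firmly hidden at some index. Freeze each phase that touches an end of this walk,
at its entry or exit value if one is defined, and at either value otherwise. The
walk now joins two schedules. By Lem.~\ref{lem:complete}, every $(v,0)$ is
$\emptyset$-concealable at the last one.
\end{proof}

\section{Hardness of Computing the Round Complexity}\label{sec:hard}

The game of Sec.~\ref{sec:char} involves reachability between configurations,
which the radius does not. We show that this is inherent when $t$ is part of the
input.

\begin{theorem}\label{thm:pspace}
Given $G$, $t$ and $r$, it is $\PSPACE$-complete to decide whether
$\opt(G,t)\le r$, and to decide whether $\opt(G,t)=\radius(G,t)$. For each fixed
$\varepsilon\in(0,1)$, it is $\PSPACE$-hard to distinguish $\opt(G,t)=\radius(G,t)$
from $\opt(G,t)\le\radius(G,t)-n^{1-\varepsilon}$.
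\end{theorem}

We reduce from Bennett's \emph{reversible pebble game}~\cite{Bennett89}. It is
played on a directed acyclic graph with a single sink. A step places or removes a
pebble on a vertex all of whose predecessors carry pebbles. A set of vertices is
\emph{$t$-reachable} if it can be obtained from the empty set while never using
more than $t$ pebbles. Given the graph and $t$, it is $\PSPACE$-complete to decide
whether the set consisting of the sink alone is
$t$-reachable~\cite{Chan13,CLNV15}.

Number the vertices $1,\dots,m$ so that $1$ is the sink and the predecessors of
$s$ form a set $\pred(s)\subseteq\{s+1,\dots,m\}$. We may assume $m\ge3$ and
$2\le t\le m$. Put $\pred(0)=\{1\}$.

The idea is that a pebble on $s$ is an early crash of a \emph{switch} $p_s$. News
of this crash can reach one remote observer in time only through the switches of
$\pred(s)$. So the crash can be hidden once those switches have crashed.

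\paragraph{The Network.}
We first define a digraph, the \emph{skeleton}. Each of its vertices has a level
and a size. Let $\ell=2m+3$.
\[
\begin{array}{l|ccccccc}
\text{vertex} & Y & Q_s & p_s & B & A & Z_u & \Omega_u\\
\text{index} & & 0\le s\le m & 1\le s\le m & & &
   \multicolumn{2}{c}{u\in\{0,\dots,m,*\}}\\ \hline
\text{level} & 0 & 2s+1 & 2s & 2 & 2m+2 & \ell & 7\ell\\
\text{size} & t+1 & t+1 & 1 & t-1 & t & t+1 & t+1
\end{array}
\]
The arcs, which all go up in level, are the following:
\begin{itemize}
\item $Y\to Q_0$, \ $Y\to Z_*$, \ $Q_0\to B\to Z_0$ \ and \ $A\to Z_*$;
\item $p_s\to Q_s$ for $1\le s\le m$;
\item $Q_s\to p_u\to Z_s$ for $0\le s\le m$ and $u\in\pred(s)$;
\item $Q_s\to A$ and $Q_s\to Z_u$ for all distinct $s,u\in\{0,\dots,m\}$;
\item $Z_u\to\Omega_u$ for all $u$.
\end{itemize}
Let $\delta=(m+1)(t+2)$, choose an integer $\Lambda>\delta$, and put
$H=7\ell\Lambda$. To obtain $G$, replace each skeleton vertex by a clique of its
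size. Replace each arc from level $a$ to level $b$ by a \emph{wire} of
$(b-a)\Lambda-1$ intermediate cliques of size $t+1$. We call all these cliques
\emph{layers}, and we join consecutive layers of each wire, including its two
ends, completely. A layer of size $t+1$ always contains a correct node, so flooded
items move along a wire at one layer per round.

The \emph{height} $h$ of a skeleton vertex is $\Lambda$ times its level, and the
height grows by one at each layer of a wire. The nodes of height at most
$\ell\Lambda$ form the \emph{core}. The other nodes of the wire
$Z_u\to\Omega_u$, including $\Omega_u$, form \emph{tail $u$}. We record three
facts.
\begin{enumerate}
\item[(F1)] \emph{Whichever $t$ nodes fail, an item flooded from a correct node of
$Y$, $Q_s$ or $Z_u$ reaches all correct core nodes within $6\ell\Lambda$ rounds.}
Indeed, ignoring directions, these skeleton vertices induce a graph of diameter at
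most $5$, and every arc has an end among them. The same argument gives
$\kappa(G)>t$.
\item[(F2)] \emph{Let $D$ be a set of skeleton vertices that meets every directed
path from a skeleton vertex $X\notin D$ to $\Omega_u$. Then
$\dist_{G-D}(X,\Omega_u)\ge H-h(X)+2\Lambda$.} Indeed, a shortest path visits no
layer twice. So it follows whole wires, and it follows one of them downwards.
\item[(F3)] \emph{Call $v$ \emph{near} if $\dist_G(v,Y)<\Lambda$. If $v\notin A$ is
not near, then $\ecc_{G-A}(v)\ge H+\Lambda$. If $v$ is near, then
$\dist_{G-B-p_1}(v,\Omega_0)>H+\Lambda$.} For the first claim, $Y$ separates
$\Omega_*$ from $\Omega_0$ in $G-A$, so $v$ reaches one of them only through $Y$.
For the second, apply (F2) to $X=Y$ and $D=\{B,p_1\}$, and note that a shortest
path from $Y$ to $v$ avoids $D$.
\end{enumerate}

\begin{lemma}\label{lem:radius}
$\radius(G,t)=H+\Lambda$.
\end{lemma}
\begin{proof}
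For the lower bound we use (F3). If $v$ is near, let $B\cup\{p_1\}$ be silent from
the start. If $v\notin A$ is not near, let $A$ be silent from the start. If
$v\in A$, let all of $A$ crash in round $1$, and deliver a single message, from
$v$ to a neighbour outside $A$. That neighbour is not near.

For the upper bound take $v\in Q_0$, and let $S$ be the faulty set. A correct node
gets the input of $v$ by time $t$, if one ever does. Since $t<\Lambda$, that node
lies in $Q_0$ or inside a wire incident to $Q_0$, within distance $t$ of $Q_0$. So
a correct node of $Q_0$ holds the input by time $2t$, and by (F1) the core is
informed by time $H$. The input needs $H-\Lambda$ further rounds to cover any tail
to which there is a directed path from $Q_0$ whose layers all contain a correct
node. The total is at most $H+\Lambda$.

Only two cases remain, and in both $v$ is correct. If $S=A$, tail $*$ is reached
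along $Q_0,Y,Z_*$. If $S=B\cup\{p_1\}$, tail $0$ is reached along
$Q_0,A,Q_m,Z_0$. Each route descends exactly one level, so it takes
$H-\Lambda+2\Lambda$ rounds.
\end{proof}

\begin{lemma}\label{lem:yes}
If $\{1\}$ is $t$-reachable, then $\opt(G,t)=H+\Lambda$.
\end{lemma}
\begin{proof}
By Lems.~\ref{lem:classes} and~\ref{lem:radius}, it suffices to show that the main
class at horizon $r=H+\Lambda-1$ has no broadcaster.

Say that a node $x$ is \emph{off} in a schedule $f$ if $f(x)=h(x)-\Lambda+1$. Say
that a point $(w,i)$ is \emph{late} if $i\ge h(w)-\Lambda$. Every point reachable
from a late point is late, and a node that is off delivers no message from a late
point. So paths from late points to correct nodes avoid all nodes that are off.

Suppose that the switches $D=\{p_u\mid u\in\pred(s)\}$ are off, where $s\ge1$. Let
$w\in N(p_s)$ and $i\ge h(p_s)-\Lambda+1$. Then $(w,i)$ is late. Every directed
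path from $p_s$ to $\Omega_s$ meets $D$. By (F2), information from $(w,i)$ cannot
reach $\Omega_s$ before time
\[
  i+\bigl(H-h(p_s)+2\Lambda-1\bigr)\;\ge\;H+\Lambda\;>\;r .
\]
So all these points are hidden. By (G1) and (G2), we can turn $p_s$ from correct
to off, or back, as long as at most $t$ nodes are faulty. We can thus follow a
pebbling that ends in $\{1\}$. By Lem.~\ref{lem:sound}(a), the main class contains
the schedule in which $p_1$ is off and all other nodes are correct.

There is no directed path from $B$ to $\Omega_1$. So the same computation, with
$D=\emptyset$, lets us turn off the $t-1$ nodes of $B$ one after the other. If $v$
is near, then $(v,0)$ is late, and by (F3) it is hidden in the resulting schedule.

Finally, no neighbour of $A$ is near. By (F3) and Lem.~\ref{lem:silence}, the
pattern $\phi_A$ is in the main class. In $\phi_A$, the point $(v,0)$ is hidden for
every $v$ that is not near.
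\end{proof}

\begin{lemma}\label{lem:no}
If $\{1\}$ is not $t$-reachable, then $\opt(G,t)\le H+\delta$.
\end{lemma}
\begin{proof}
A layer of size $t+1$ can run the classical flooding algorithm
internally~\cite[Sec.~6.2]{Lynch96}. After $t+1$ rounds, all members that are still
alive hold the same value, and this value was proposed by a member alive at the
start. We say that the layer \emph{agrees}.

\emph{Algorithm.} At time $0$, the layers $Y$ and $Z_0$ start to agree on their
inputs. They flood the results, $y$ and $z$ respectively. For $1\le s\le m$, the
switch $p_s$ starts to flood a beacon at time $\theta_s=h(p_s)+s(t+2)$. At time
$\theta_s+\Lambda$, each member of $Q_s$ proposes $0$ if it has received this
beacon and $1$ otherwise. The layer $Q_s$ agrees on a bit $b_s$ and floods it. At
time $H+\delta$, a node $x$ forms the set
\[
  W_x=\{s\mid x\text{ has received }b_s\text{ and }b_s=1\}.
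\]
It decides $y$ if $W_x$ is $t$-reachable, and $z$ otherwise.

\emph{What the nodes receive.} Let $W=\{s\mid b_s=1\}$. If $s\in W$ then $p_s$ is
faulty, so $|W|\le t$. If $s\notin W$ then $p_s$ sent its beacon, so it lost no
message up to round $\theta_s$.

Call $y$ \emph{item $0$}, and call $b_s$ \emph{item $s$}. Put
$\delta_s=(s+1)(t+2)-1<\delta$. A correct node of $Q_s$ holds item $s$ by time
$h(Q_s)+\delta_s\le\ell\Lambda$. By (F1), all items and $z$ reach all correct core
nodes by time $H$. Along a directed path from $Q_s$, item $s$ reaches height $a$
by time $a+\delta_s$, unless it is stopped at a switch, at $A$ or at $B$. For
$u\in\pred(s)$ we have $h(p_u)+\delta_s<\theta_u$, so $p_u$ forwards item $s$
without delay if $u\notin W$.

The value $z$ reaches each of $Z_1,\dots,Z_m$ through $Q_m$ or $Q_{m-1}$. It
reaches $Z_*$ through $Q_m$ and $A$ if $A$ has a correct node. In each case it
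arrives by time $t+1+8\Lambda\le\ell\Lambda$, and covers the tail by time $H$.

Hence at time $H+\delta$ a correct node $x$ holds $z$ and all items, with two
possible exceptions.
\begin{enumerate}
\item[(i)] If $x$ is on tail $s\ne*$, it may miss item $s$. This happens only if
$\pred(s)\subseteq W$ and, when $s=0$, all of $B$ is faulty.
\item[(ii)] If $x$ is on tail $*$, it may miss anything but $y$. This happens only
if all of $A$ is faulty, and then $W=\emptyset$.
\end{enumerate}

\emph{Correctness.} For each correct $x$, either $W_x=W$, or $W_x$ is obtained
from $W$ by one legal removal of a pebble. As $|W|\le t$, the set $W_x$ is
$t$-reachable if and only if $W$ is. So all correct nodes make the same choice
between $y$ and $z$.

Each of them also holds the chosen value. If $x$ misses $z$, then $W=\emptyset$
and the choice is $y$. If $x$ misses $y$, then $1\in W$ and the faulty set is
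exactly $B\cup\{p_1\}$. So $W=\{1\}$, which is not $t$-reachable, and the choice is
$z$. Both $y$ and $z$ are inputs.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:pspace}]
By~\eqref{eq:basic} we may assume $r<n$. Patterns then have polynomial size, and
moves can be checked in polynomial time. By Savitch's theorem, the condition of
Lem.~\ref{lem:classes} can be checked in polynomial space. The radius can be
computed in polynomial space by enumeration.

For hardness, our graph has $n\le c(m)\Lambda$ nodes for a fixed polynomial $c$.
Choose $\Lambda\ge2\delta$, polynomial in $m$, with $\Lambda^\varepsilon\ge2c(m)$.
Then $\Lambda-\delta\ge\Lambda/2\ge n^{1-\varepsilon}$. All hardness claims follow
from Lems.~\ref{lem:radius}, \ref{lem:yes} and~\ref{lem:no}, since $\PSPACE$ is
closed under complement.
\end{proof}

\section{Applications and Future Works}\label{sec:appl}

We now turn Thms.~\ref{thm:char} and~\ref{thm:pspace} into statements about
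algorithms and formulas.

\paragraph{Round-optimal consensus for few crashes.}
For $r<n$ there are $n^{O(t)}$ pairs $(f,P)$ with $P\subseteq\mathrm{dom}\,f$. All
relations $\approx_P$ can therefore be computed by graph searches, in decreasing
order of $|P|$. By Thm.~\ref{thm:char}, this yields $\opt(G,t)$. The same tables
let each node find its decision, as we show in Appendix~\ref{app:xp}.

\begin{theorem}\label{thm:xp}
The number $\opt(G,t)$ can be computed in time $n^{O(t)}$. Consensus can be solved
in $\opt(G,t)$ rounds with $n^{O(t)}$ local computation, using messages that
consist of at most $n$ inputs and polynomially many further bits.
\end{theorem}

\paragraph{A formula for one crash.}
For $t=1$ the game can be solved by hand. Let
$e(s)=\min_{w\in N(s)}\ecc_{G-s}(w)$, and set $\ecc_{G-s}(s)=\infty$.

\begin{theorem}\label{thm:one}
For every $2$-connected graph $G$,
\[
  \opt(G,1)=\min_{v\in V}\ \max_{s\in V}\
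  \min\bigl\{\ecc_{G-s}(v),\ \dist_G(v,s)+1+e(s)\bigr\}.
\]
\end{theorem}
\begin{proof}
Fix $r$. No rule applies when the only faulty node is pinned. So (G2) relates the
schedules $s\mapsto i+1$ and $s\mapsto i$ exactly when $i>r-e(s)$. A schedule
$s\mapsto i$ with $i\le r-e(s)$ is thus equivalent to no other. In it, $(w,0)$ is
not hidden if $w$ attains $e(s)$.

All other schedules are equivalent to the empty one. Among them, the earliest
crash of $s$ is $s\mapsto\max\{1,r-e(s)+1\}$. Consider this schedule and a node
$v$. If $\dist_G(v,s)+1+e(s)\le r$, then $s$ forwards the input of $v$ to all its
neighbours by time $r-e(s)$, and $(v,0)$ is not hidden. Otherwise $s$ never
forwards it, and $(v,0)$ is hidden exactly when $\ecc_{G-s}(v)>r$. Finally, the
condition for $s=v$ gives $\ecc_G(v)\le1+e(v)\le r$, which covers the empty
schedule. We conclude by Thm.~\ref{thm:char}.
\end{proof}

\begin{example}[One crash gives a factor of two]
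Take paths $u_0,\dots,u_{2q}$ and $w_0,\dots,w_{2q}$, and two adjacent nodes $a$
and $b$. Join $a$ to $w_0$ and to all $u_i$, and join $b$ to $u_0$ and to all
$w_i$. Every node has eccentricity at least $2q+1$ in $G-a$ or in $G-b$, so
$\radius(G,1)\ge2q+1$. The neighbours $u_{q-1}$ and $w_{q-1}$ show that
$e(a),e(b)\le q+1$. Taking $v=a$ in Thm.~\ref{thm:one} gives $\opt(G,1)\le q+3$.
Together with Thm.~\ref{thm:gap}, this shows that for every fixed $t\ge1$ the
largest speed-up factor tends to $2$ as the number of rounds grows.
\end{example}

\paragraph{No radius-like formula in general.}
The radius and the formula of Thm.~\ref{thm:one} have the same shape. Each applies
a fixed number of nested minima and maxima, over objects of polynomial size, to a
function computable in polynomial time. Comparing such a quantity with a threshold
is a problem in the polynomial hierarchy. By Thm.~\ref{thm:pspace}, no expression
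of this shape equals $\opt(G,t)$ for all $G$ and $t$, unless that hierarchy equals
$\PSPACE$.

\paragraph{Towards approximation and set agreement.}
The gap in Thm.~\ref{thm:pspace} is additive. We do not know whether approximating
$\opt(G,t)$ within some constant factor is $\PSPACE$-hard. By Thm.~\ref{thm:gap},
the radius achieves the factor $3$. The exact round complexity of $k$-set agreement
in arbitrary graphs, for $k\ge2$, is not addressed here. It depends on higher
connectivity, which the classes of Sec.~\ref{sec:prelim} do not capture.

\appendix

\section{Proof of Lem.~\ref{lem:classes}}\label{app:classes}

\begin{proof}
\fbox{$\Rightarrow$} Fix an $r$-round algorithm, and let $d(\phi,I)$ be the common
decision in pattern $\phi$ with input vector $I$. For each move, some node is
correct in both patterns and has the same first $r$ rounds in both. So
$d(\cdot,I)$ is constant on each class. If $(v,0)$ is hidden in a pattern of the
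class, this constant does not depend on the input of $v$. In a class without a
broadcaster it would not depend on $I$ at all. This is impossible, since unanimous
inputs must be decided.

\fbox{$\Leftarrow$} Let the nodes send all they know in every round. Let $\phi$ be
the actual pattern, and let $x$ be a correct node with past $C$. At time $r$, node
$x$ knows $C$, the input of each $v$ with $(v,0)\in C$, and which messages
$(u,w,i)$ with $(w,i)\in C$ were lost. Let $L_x$ consist of these lost messages,
together with all messages of the same senders in later rounds. Let $\phi_x$ be the
pattern with lost set $L_x$ whose faulty nodes are these senders.

We claim that $\phi_x$ is in the class of $\phi$. All messages of $L_x$ are lost in
$\phi$. Deliver the other lost messages of $\phi$ one by one, in increasing order
of rounds. When we deliver $(u,w,i)$, node $u$ has no lost message in an earlier
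round: such a message would be in $L_x$, and would force $(u,w,i)\in L_x$. So we
always have a pattern. Moreover $(w,i)\notin C$, so the past of $x$ stays equal to
$C$ and the step is a move. Finally, remove the superfluous faulty nodes by (M1).

Node $x$ computes $\phi_x$ and takes the broadcaster $v$ of its class that has the
smallest identifier. All correct nodes find the same $v$. They all hold its input,
because $(v,0)$ is not hidden in $\phi$, and they decide this input.
\end{proof}

\section{Proof of Thm.~\ref{thm:xp}}\label{app:xp}

\begin{proof}
The first claim was shown in Sec.~\ref{sec:appl}. For the second we use the
algorithm of Appendix~\ref{app:classes}. What a node knows is described by a
subgraph of the digraph on points and at most $n$ inputs. It remains to compute, in
time $n^{O(t)}$, the points that are hidden somewhere in the class of a given
pattern $\phi$, which need not be a schedule.

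Let $\Pi$ be the set of partial nodes of $\phi$. For $s\in\Pi$, let $i_s$ be its
partial round, and let $F_s$ be the set of neighbours that it fails to reach in
that round. A \emph{position} is a pair $(f,P)$, where $P\subseteq\Pi$ and $f$ is a
schedule with $f(s)=i_s+1$ for all $s\in P$. It represents the pattern obtained
from $f$ by also losing the messages $(s,w,i_s)$ with $s\in P$ and $w\in F_s$. From
$(f,P)$ we may step to:
\begin{enumerate}
\item $(g,P)$, if $g\approx_P f$;
\item $(f,P\setminus\{s\})$, if $s\in P$ and $(w,i_s)$ is $P$-concealable at $f$ for
all $w\in F_s$;
\item $(f[s\mapsto i_s],P\setminus\{s\})$, if $s\in P$ and $(w,i_s)$ is
$P$-concealable at $f$ for all $w\in N(s)\setminus F_s$.
\end{enumerate}
There are $n^{O(t)}$ positions. So it suffices to show that a point is hidden
somewhere in the class of $\phi$ if, and only if, it is hidden in $f$ for some
position $(f,P)$ reachable from $(\fl\phi,\Pi)$.

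\fbox{$\Leftarrow$} The initial position represents $\phi$. By
Lem.~\ref{lem:sound}, each step keeps the represented pattern in the same class;
for step 1, carry the additional lost messages along the walk given by part (a). A
point hidden in $f$ is also hidden in the pattern that $(f,P)$ represents.

\fbox{$\Rightarrow$} By Lem.~\ref{lem:firm}, there is a firm walk
$\phi=\phi_0,\dots,\phi_k$ such that the point is firmly hidden in $\phi_k$. Let
$P_j$ be the set of nodes that are partial in all of $\phi_0,\dots,\phi_j$. Obtain
$f_j$ from $\phi_j$ by giving each $s\in P_j$ the value $i_s+1$, and every other
partial node the entry value of its current phase. Then
$(f_0,P_0)=(\fl\phi,\Pi)$, and the point is hidden in $f_k$. We show that
$(f_{j+1},P_{j+1})$ is reachable from $(f_j,P_j)$.

The two positions differ only after a move (M1), where step 1 applies, or when a
phase $[a,j]$ of some node $s$ ends. In the latter case let $i$ be its partial
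round, and restrict the walk to $[a,j]$. Freeze each node of $P_j\cup\{s\}$ at the
larger of its two possible values. Freeze the other phases that contain $j$ at
their entry values, and the remaining phases that contain $a$ at their exit
values. This gives a firm walk between two schedules that ends at
$f_j[s\mapsto i+1]$. By Lem.~\ref{lem:complete}, the point $(w,i)$ is
$(P_j\cup\{s\})$-concealable at this schedule whenever $(s,w,i)$ is toggled at a
step that enters, stays in, or leaves the phase.

Suppose $s\notin P_j$. If its entry and exit values are equal, the position does
not change. Otherwise all its messages of round $i$ are toggled, and (G2) gives
step 1. Suppose $s\in P_j$. If its exit value is $i+1$, all its messages of round
$i$ to $F_s$ are toggled, and step 2 applies. If its exit value is $i$, all its
other messages of round $i$ are toggled, and step 3 applies.
\end{proof}

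\end{document}
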